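# The weak Ihara formula for PGL₃: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deitmar and Hoffman stated that the zeta function of a finite quotient of the building of $\mathrm{PGL}_3$ is a power of the Hecke determinant divided by a polynomial. They describe this function in three ways, which turn out to be inequivalent. We settle the statement for all three. For their ratio of determinants, we prove it in one paragraph, with any exponent, from the fact that two lines in a projective plane meet in one point. For their ratio of Euler products, we prove it with exponent 1 and a polynomial in $\sqrt u$. For their product over homotopy classes, we show that it is false for every quotient.

## 1. Results

Let $F$ be a non-archimedean local field with residue field of order $q$. Let $X$ be the building of $\mathrm{PGL}_3(F)$, and let $\Gamma\subset \mathrm{PGL}_3(F)$ be discrete, cocompact and torsion-free. We assume nothing else about $\Gamma$. With $\pi_1,\pi_2$ the Hecke operators on the vertices of $\Gamma\backslash X$, put
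$$D(u)=\det(1-u\pi_1+qu^2\pi_2-q^3u^3).$$
The main theorem of Deitmar and Hoffman [DH] asserts that
$$Z(u)=\frac{D(u)^n}{P(u)}\qquad\text{for some natural number $n$ and some polynomial $P$.}\tag{$*$}$$

Throughout, a *closed geodesic* is one lying in the 1-skeleton ("rank-one" in [DH]), taken up to reversal. It is *primitive* if it is not a repetition of a shorter one. The function $Z$ appears in [DH] in three forms, which are asserted there to be equal.

* **Homotopy classes** (the definition, §2.1). $Z_{\rm hom}(u)=\prod(1-u^{l(c)})$, over primitive closed geodesics modulo free homotopy.
* **Euler products** (§2.3). $Z_{\rm gal}=Z_1/Z_2$. Here $Z_1$ is the same product over all primitive closed geodesics, and $Z_2$ is the product over primitive closed straight galleries. A gallery of $m$ chambers has length $m/2$.
* **Determinants** (§§3–4). $Z_{\det}(u)=\det(1-uT)/\det(1-u^3L)$, for the edge and chamber operators recalled in Section 2.

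**Theorem A.** *The function $1/Z_{\det}(u)$ is a polynomial. Hence $(*)$ holds for $Z_{\det}$ with every $n\ge0$.*

**Theorem B.** *There is a polynomial $P$ with $Z_{\rm gal}(v^2)=D(v^2)/P(v)$.*

Thus $(*)$ holds for $Z_{\rm gal}$ with $n=1$ and a polynomial in $\sqrt u$. The square root cannot be avoided (Section 6).

**Theorem C.** *For every $\Gamma$ there are constants $c_1,c_2>0$ such that*
$$c_1(1-q^2u)^{1-\frac1{2q+2}}\le Z_{\rm hom}(u)\le c_2(1-q^2u)^{\frac12}\qquad(0\le u<q^{-2}).$$
*In particular, $Z_{\rm hom}$ is not rational, and $(*)$ is false for it.*

So the theorem of [DH] cannot be proved for its printed definition of $Z$. Theorem A proves it word for word, in a stronger form, for the determinant expression on which the proof in [DH] ends. Theorem B proves its valid form for the intermediate expression.

### Previous work

The best known result is the exact identity of Kang and Li. For type-preserving $\Gamma$, in the notation of Section 2, it reads
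$$(1-u^3)^{\chi(\Gamma\backslash X)}\det(1-uT)\det(1-u^2T)=D(u)\det(1+uB).$$
It has been proved in three ways:

* by counting cycles in each conjugacy class (Kang–Li [KL1]);
* by computing eigenvalues on each unitary Iwahori-spherical representation (Kang–Li–Wang [KLW]);
* by a cochain homotopy (Kang–Li [KL2]).

The third method was extended to $\mathrm{PGL}_n$ by Kang and Yu [KY]. Kang and Wang [KW] reduced it to local incidence axioms, and theirs is the most elementary proof I know.

I do not reprove or use this identity. Substituted into $Z_{\rm gal}(v^2)$, it gives $D(-v)$ in the numerator rather than $D(v^2)$, so a further argument would still be needed to reach $(*)$.

### What is new

For type-preserving $\Gamma$, the zeros of all these determinants are listed in [KLW]. For Theorems A and B, I therefore claim the proofs as the new contribution. They use no representation theory, cohomology or classification of conjugacy classes, and no result of [DH]. Theorem A needs only one intertwining relation. I know of no earlier statement of Theorem C.

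Three ingredients are borrowed. The comparison of galleries with their boundary geodesics comes from [DH] and [KL1]. The three-chamber picture below is also Figure 1 of [KW]. The reduction of an edge operator to a block matrix of vertex operators is familiar from Bass's proof of Ihara's formula [Ba].

## 2. Notation

The vertices of $X$ are homothety classes of lattices in $F^3$. Write $x\to y$ if there are representatives $\Lambda_x\supset\Lambda_y$ of index $q$. This orients the edges invariantly under $\mathrm{PGL}_3(F)$. A *pointed chamber* is a triple $(x,y,z)$ with $x\to y\to z\to x$. Its *base* is the edge $(x,y)$.

The neighbours of $y$ correspond to the proper nonzero subspaces of $\Lambda_y/\varpi\Lambda_y\cong\mathbb F_q^3$, where $\varpi$ is a uniformizer. They form a projective plane of order $q$, the *plane at $y$*:

* its points are the vertices $x$ with $x\to y$;
* its lines are the vertices $z$ with $y\to z$;
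* $x$ lies on $z$ exactly when $(x,y,z)$ is a pointed chamber.

A path $x\to y\to y'$ is straight exactly when $x$ does not lie on $y'$.

The *successors* of an edge $(x,y)$ are its $q^2$ straight continuations $(y,y')$. The *successors* of a pointed chamber $(x,y,z)$ are the $q$ pointed chambers $(z,w,y)$ with $w\ne x$. Two steps $(x,y,z),\ (z,w,y),\ (y,y',w)$ look like this:

```
       z ----> w
      / \     / \
     /   \   /   \
    /     \ /     \
   x ----> y ----> y'
```

Let $\mathcal C_0,\mathcal C_1,\mathcal C_2$ be the finite-dimensional spaces of $\Gamma$-invariant complex functions on vertices, edges and pointed chambers. We give them the $\ell^2$ norm over orbits. Point stabilizers in $\mathrm{PGL}_3(F)$ are compact, so $\Gamma$ acts freely on $X$. In particular, distinct edges with the same initial vertex, or the same terminal vertex, lie in distinct orbits.

Let $T$ on $\mathcal C_1$ and $B$ on $\mathcal C_2$ be summation over successors. On $\mathcal C_0$ put
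$$\pi_1f(x)=\sum_{x\to y}f(y),\qquad \pi_2f(x)=\sum_{z\to x}f(z).$$
The operators of [DH] act on formal sums instead of functions. This transposes the matrices and changes no determinant.

The operator $L=L_3L_2L_1$ of [DH] is defined when $\Gamma$ preserves vertex types. Each $L_i$ sends a chamber $(x,y,z)$ to the sum of the chambers $(y,y',w)$ placed as in the picture, and there is one $L_i$ for each type of $x$. Up to transposition, the $L_i$ are therefore the three blocks of the block-cyclic matrix $B^2$. So $\det(1-u^3L)=\det(1-uB^2)$, and
$$Z_{\det}(u)=\frac{\det(1-uT)}{\det(1-uB^2)}.$$
This formula defines $Z_{\det}$ for every $\Gamma$.

## 3. Proof of Theorem A

Define an injection $p:\mathcal C_1\to\mathcal C_2$ by $pg(x,y,z)=g(x,y)$. Fix a pointed chamber $(x,y,z)$ and work in the plane at $y$. Taking two successor steps means choosing a point $w\ne x$ on $z$, and then a line $y'\neq z$ through $w$. Such a line misses $x$. Conversely, a line $y'$ missing $x$ meets $z$ in exactly one point $w$, and $w\ne x$. So every successor $(y,y')$ of $(x,y)$ occurs exactly once as the base after two steps. That is,
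$$B^2p=pT.\tag{1}$$
Thus $T$ is the restriction of $B^2$ to the invariant subspace $p\,\mathcal C_1$, and
$$1/Z_{\det}(u)=\det\bigl(1-uB^2\mid \mathcal C_2/p\,\mathcal C_1\bigr)$$
is a polynomial. Taking $P=D^n/Z_{\det}$ gives $(*)$. ∎

## 4. Proof of Theorem B

The matrices $T$ and $B$ are adjacency matrices of finite directed graphs. Closed walks in these graphs, up to rotation, are the closed geodesics and the closed straight galleries of $\Gamma\backslash X$, each taken in its positive direction.

For any adjacency matrix $M$ we have $\det(1-uM)=\prod(1-u^m)$, over primitive closed walks up to rotation, where $m$ is the number of steps. Indeed, both sides have logarithm $-\sum_m \operatorname{tr}(M^m)u^m/m$. Hence
$$Z_1(u)=\det(1-uT),\qquad Z_2(v^2)=\det(1-vB).\tag{2}$$
We must show that $\det(1-v^2T)$ divides $D(v^2)\det(1-vB)$. We split it into two factors.

**The factor dividing $D$.** Define $\sigma,\rho,\tau:\mathcal C_1\to\mathcal C_0$ by
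$$\sigma g(x)=\sum_{x\to y}g(x,y),\qquad \rho g(x)=\sum_{x\to y\to z\to x}g(y,z),\qquad \tau g(x)=\sum_{z\to x}g(z,x).$$
Then
$$\sigma T=\pi_1\sigma-\rho,\qquad \rho T=q\pi_2\sigma-q\tau,\qquad \tau T=q^2\sigma .$$

* The first holds because a directed path of two edges is either straight or lies in a chamber.
* For the second, fix $z\to x$ and $z\to w$. The term $g(z,w)$ occurs in $\rho Tg(x)$ once for each point of the plane at $z$ that is on $x$ and off $w$. There are $q$ such points if $w\ne x$, and none if $w=x$.
* The third holds because a line misses $q^2$ points.

So $\Psi=(\sigma,\rho,\tau):\mathcal C_1\to\mathcal C_0^3$ satisfies $\Psi T=A\Psi$, where
$$A=\begin{pmatrix}\pi_1&-1&0\\ q\pi_2&0&-q\\ q^2&0&0\end{pmatrix}.$$
In $1-uA$, subtract $qu$ times the third row from the second, and then $u$ times the second from the first. This gives $\det(1-uA)=D(u)$.

Put $W=\ker\Psi$. It is $T$-invariant, and $\Psi$ identifies $\mathcal C_1/W$ with an $A$-invariant subspace. Therefore
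$$\det(1-uT\mid\mathcal C_1/W)\ \text{ divides }\ D(u).\tag{3}$$

**The factor dividing $Z_2$.** Let $g\in W$. Since $\sigma g=0$, we have $Tg(x,y)=-\sum_z g(y,z)$, summed over the lines $z$ through $x$ in the plane at $y$. A line has $q+1$ points, and two distinct lines share one. So for each $y$,
$$\sum_{x\to y}|Tg(x,y)|^2=q\sum_{y\to z}|g(y,z)|^2+|\sigma g(y)|^2.$$
Summing over the orbits of $y$ gives
$$\|Tg\|^2=q\|g\|^2.\tag{4}$$
The same expression for $Tg$ gives
$$Bpg(x,y,z)=\sum_{\substack{z\to w\to y\\ w\ne x}}g(z,w)=-Tg(y,z)-g(z,x).\tag{5}$$

On $W\oplus W$ define $S(f,g)=(Tg,f)$ and $\Phi(f,g)=pf+Bpg\in\mathcal C_2$. By (1), $B\Phi=\Phi S$. We claim that $\Phi$ is injective.

Otherwise its kernel contains an eigenvector $(f,g)$ of $S$, say with eigenvalue $-\mu$. Then $f=-\mu g$, $Tg=\mu^2g$ and $g\neq0$. By (4), $|\mu|^4=q$. By (5), the equation $\Phi(f,g)=0$ says that
$$g(z,x)+\mu\, g(x,y)+\mu^2g(y,z)=0$$
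for every pointed chamber $(x,y,z)$. Subtracting $\mu$ times the same equation for $(y,z,x)$ leaves $(1-\mu^3)g(z,x)=0$. Since $|\mu|>1$, we get $g=0$, a contradiction.

Hence $\det(1-vS)=\det(1-v^2T\mid W)$ divides $\det(1-vB)$. Together with (3), this proves the theorem. ∎

## 5. Proof of Theorem C

Implied constants in this section depend only on $q$ and $\Gamma$.

**Lemma 1.** *The eigenvalues of $B$ have modulus at most $q$. The eigenvalue $q$ is algebraically simple, and $-q$ is not an eigenvalue.*

*Proof.* Write $B=MR$, where $Rh(x,y,z)=h(z,x,y)$ and $Mh(x,y,z)=\sum_{w\ne x}h(w,y,z)$. The operator $R$ is unitary, and $R^3=1$. The matrix $M$ is a direct sum of blocks $J-I$, where $J$ is the all-ones matrix of size $q+1$. So $M$ is symmetric with eigenvalues $q$ and $-1$, and $\|B\|=q$.

Suppose $Bh=\varepsilon qh$ with $h\neq0$ and $\varepsilon=\pm1$. Then $\|MRh\|=q\|Rh\|$, which forces $MRh=qRh$. Hence $Rh=\varepsilon h$, and $R^3=1$ gives $\varepsilon=1$.

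Now $Rh=h$ and $Mh=qh$. So $h$ does not depend on the pointing and takes equal values on adjacent chambers. Any two chambers of $X$ are joined by a gallery, so $h$ is constant. Constants do have eigenvalue $q$. There is no nontrivial Jordan block at $q$, because the powers of $B/q$ are bounded. ∎

Thus $q^2$ is a simple eigenvalue of $B^2$, of maximal modulus. The same holds for $T$, by (1) and $T\mathbf 1=q^2\mathbf 1$. Put $\lambda(u)=-\log(1-q^2u)$. Taking logarithms of the two determinants gives, uniformly for $0\le u<q^{-2}$,
$$\sum_{m\ge1}\frac{\operatorname{tr}T^m}{m}u^m=\lambda(u)+O(1),\qquad \sum_{m\ge1}\frac{\operatorname{tr}B^{2m}}{2m}u^m=\tfrac12\lambda(u)+O(1).\tag{6}$$

Consider a closed straight gallery $(\Delta_i)_{i\in\mathbb Z/2m}$ in $\Gamma\backslash X$, with bases $e_i$. It has two *boundaries*, $(e_0,e_2,\dots)$ and $(e_1,e_3,\dots)$, which are closed geodesics of length $m$.

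Define a multigraph $\mathcal G_m$ as follows. Its vertices are the closed geodesics of length $m$. Its edges are the closed straight galleries of $2m$ chambers, each joining its two boundaries. Both are taken up to rotation and need not be primitive.

**Lemma 2.** *Two closed geodesics are freely homotopic, up to reversal, if and only if they lie in the same component of the same $\mathcal G_m$.*

*Proof.* The $2m$ triangles of a closed gallery glue to an annulus, which gives a homotopy between its boundaries.

For the converse we use three standard facts about the CAT(0) space $X$:

* Two axes of one isometry are parallel, and are translated by the same amount in the same direction [BH, II.6.8].
* The convex hull of two parallel lines is a flat strip [BH, II.2.13].
* A convex subset of $X$ isometric to a subset of the Euclidean plane lies in an apartment [AB, Theorem 11.53].

Homotopic closed geodesics have lifts that are axes of the same $\gamma\in\Gamma$. So they have the same length $m$, and the lifts are parallel walls of one apartment. Parallel walls have the same positive direction.

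The strip between the lifts consists of finitely many rows of chambers, possibly none. The element $\gamma$ preserves this strip and translates it by $m$. Each row therefore projects to an edge of $\mathcal G_m$, and these edges form a path between the two geodesics. ∎

Let $V_m$, $E_m$ and $k_m$ be the numbers of vertices, edges and components of $\mathcal G_m$.

**Lemma 3.** $\displaystyle V_m-E_m\le k_m\le V_m-\frac{E_m}{q+1}+O(mq^m).$

*Proof.* The lower bound holds in every multigraph.

Each vertex of $\mathcal G_m$ meets at most $q+1$ edges. To see this, fix a starting edge on the geodesic, and rotate an incident gallery so that $(e_0,e_2,\dots)$ is this geodesic. There are $q+1$ choices of $\Delta_0$ on $e_0$. By the bijection of Section 3, $\Delta_0$ and $e_2$ determine $\Delta_1$ and $\Delta_2$, and so on.

In a component with $r$ vertices, fix one vertex. Every non-loop edge meets one of the other $r-1$ vertices. Summing over components, $\mathcal G_m$ has at most $(q+1)(V_m-k_m)$ non-loop edges.

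It remains to show that there are $O(mq^m)$ loops. For a loop, there is an odd residue $d$ modulo $2m$ such that $e_{i+d}=e_i$ for all even $i$. Fix one of the $m$ values of $d$. It splits the indices $0,\dots,2m-1$ into $m$ pairs with equal bases.

Choose $\Delta_0,\dots,\Delta_{2m-1}$ in order. There are $O(1)$ choices for $\Delta_0$, and at most $q$ for each later chamber. The $q$ successors $(z,w,y)$ of a chamber have bases $(z,w)$ in distinct $\Gamma$-orbits. So at the later index of each pair there is at most one choice. This leaves $O(q^m)$ galleries for each $d$. ∎

**End of the proof.** Counting successors gives $\operatorname{tr}T^j=O(q^{2j})$ and $\operatorname{tr}B^j=O(q^j)$. An imprimitive closed walk repeats a walk of at most half its length. So only $O(q^m)$ of the walks counted by $\operatorname{tr}T^m$ or $\operatorname{tr}B^{2m}$ are imprimitive, and
$$V_m=\frac{\operatorname{tr}T^m}{m}+O(q^m),\qquad E_m=\frac{\operatorname{tr}B^{2m}}{2m}+O(q^m).\tag{7}$$

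By Lemma 2, $Z_{\rm hom}(u)=\prod_m(1-u^m)^{a_m}$, where $a_m$ counts the components of $\mathcal G_m$ that contain a primitive geodesic. Thus $a_m=k_m+O(q^m)$ and $a_m=O(q^{2m})$. The product converges for $|u|<q^{-2}$, and on $[0,q^{-2})$ we have
$$-\log Z_{\rm hom}(u)=\sum_m k_mu^m+O(1).$$
The series $\sum mq^mu^m$ is bounded on this interval. Hence Lemma 3, (6) and (7) give
$$\tfrac12\lambda(u)-O(1)\ \le\ -\log Z_{\rm hom}(u)\ \le\ \Bigl(1-\frac1{2q+2}\Bigr)\lambda(u)+O(1).$$
These are the stated bounds. If $Z_{\rm hom}$ were rational, its order of vanishing at $q^{-2}$ would be an integer in $[\frac12,1)$, which is impossible. ∎

## 6. Remarks on the original argument

**Odd galleries exist.** It is asserted in [DH, §2.3] that every closed straight gallery has an even number of chambers. By Lemma 1, $\det(1-vB)$ vanishes at $1/q$ but not at $-1/q$, so it is not an even polynomial. Odd closed galleries therefore always exist; they are Möbius bands (compare [KL1]). It also follows that $P(v)$ in Theorem B is never a polynomial in $v^2$.

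Discarding the odd galleries does not rescue $(*)$. Let $Z_2^{\rm ev}$ be the product over the even ones. Multiplying the second formula of (2) at $v$ and at $-v$ gives
$$\det(1-uB^2)=Z_2^{\rm ev}(u)^2\prod(1-u^m),$$
where the last product runs over primitive galleries with an odd number $m$ of chambers. That product is holomorphic and nonzero for $|u|<1/q$. So $(Z_1/Z_2^{\rm ev})^2$ has a simple zero at $q^{-2}$, and $Z_1/Z_2^{\rm ev}$ is not rational.

**The operator $L$ counts each even gallery twice**, once from each boundary. This is visible in the last display, and it explains why $Z_{\det}\ne Z_{\rm gal}$.

**The polynomial $Z_1$ need not divide a power of $D$**, contrary to [DH, §3.2]. Since $\dim\mathcal C_1=(q^2+q+1)\dim\mathcal C_0>3\dim\mathcal C_0$, the space $W$ is nonzero. By (4), $Z_1$ has zeros of modulus $q^{-1/2}$. For a Ramanujan complex, all zeros of $D$ have modulus $1$, $q^{-1}$ or $q^{-2}$ [KL1, §1]. The cancellation against the chamber determinant in Theorems A and B is therefore essential.
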